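\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ent}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Logarithmic Growth of Entanglement]{Logarithmic Growth of Entanglement\\ in Disordered XY Chains with Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add Ising interactions to the strongly disordered XY chain, in which the entanglement of up-down initial states is known to stay bounded. If the interaction acts on a single bond, we prove that the entanglement across this bond, averaged over time and disorder, lies between two multiples of $\log t$ until it saturates at a volume law. This holds for every product initial state with a positive density of domain walls. For two XY chains with an Ising coupling on every rung, i.e.\ a disordered Hubbard chain, we prove the logarithmic lower bound for the largest entanglement generated from up-down states, provided one hopping amplitude is much smaller than the other. Both results are uniform in the volume. They need no assumption on level statistics or on local integrals of motion.
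\end{abstract}

\maketitle

Keywords: XY Spin Chain, Hubbard Chain, Entanglement Growth, Many-Body Localization

\vskip .3cm

MSC: 82B44, 82C10

\allowdisplaybreaks

\section{Introduction}

\subsection{Motivation and Context}

The subject of this paper is the logarithmic growth of entanglement in disordered interacting spin chains. We prove lower bounds of order $\log t$ in two nearest neighbor models, both obtained by adding Ising terms to disordered XY chains, and a matching upper bound in one of them. To our knowledge, no such lower bound was known for a localized chain perturbed by interactions of finite range.

Abdul-Rahman, Nachtergaele, Sims and Stolz \cite{ANSS} showed that a localized XY chain generates only a bounded amount of entanglement from a class of product states which includes all up-down configurations. They contrasted this with what is expected for interacting chains. There, simulations \cite{ZPP,BPM} show growth like $\log t$, up to a saturation value proportional to the length of the chain. The accepted explanation \cite{SPA,HNO} is that localized degrees of freedom at distance $x$ acquire a coupling of size $e^{-x/\xi}$ and dephase each other at time $e^{x/\xi}$. This growth has become the standard way to tell many-body localization (MBL) from Anderson localization, also in experiments \cite{Lukin}.

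The mathematical results on this law are upper bounds. Local integrals of motion, or a logarithmic light cone, imply that entanglement grows at most logarithmically \cite{KCA,Zeng,TB2}. Slow propagation survives local or sparse perturbations of a localized chain \cite{NR,TB1}. For chains with interactions on all bonds, MBL has been derived from an assumption on level statistics \cite{Imbrie}, normal heat conduction has been excluded \cite{DGHP}, and a logarithmic light cone has been obtained in fixed energy intervals \cite{EK}. All these conclusions also hold without interaction. A lower bound has to use the interaction, and it has to show that exponentially many, exponentially small effective couplings do not cancel.

The closest work on lower bounds is due to Huang. He proved that random product states reach a volume law at long times if the spectrum has non-degenerate gaps \cite{Huang1}, without a rate. He also found numerically that a single Ising term at the end of a random field XY chain leads to unbounded entanglement, and asked for a proof and for an analytic understanding of the growth \cite{Huang2}. Toniolo and Bose \cite{TB1} point out that Lieb-Robinson bounds cannot give this, since a lower bound is needed. Our first theorem determines the growth rate for a model of this kind, in which the couplings are random and the Ising term sits at the cut. Our second theorem treats a statistically translation invariant model with interactions everywhere.

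\subsection{The Models and Main Results}

Let $\Lambda_L=[-L,L+1]\cap\Z$. Let $a_x$ be the spin lowering operator at $x$ and $n_x=a_x^*a_x$. We write the isotropic XY chain on $\Lambda_L$ as
\begin{equation}
H^{XY}_L=\kappa\sum_{x=-L}^{L}\mu_x(a_x^*a_{x+1}+a_{x+1}^*a_x)+\sum_{x\in\Lambda_L}\nu_xn_x .
\end{equation}
Here $(\nu_x)$ and $(\mu_x)$ are independent i.i.d.\ sequences with bounded densities, with values in $[-1,1]$ and $[\mu_-,1]$ respectively, where $\mu_->0$. Strong disorder means that $\kappa>0$ is small.

For a unit vector $\psi$, let $\Ent(\psi)$ be the von Neumann entropy of its restriction to the sites $x\le0$. Up-down spin configurations are denoted by $e_\alpha$. For small $\kappa$, Corollary 1.3 of \cite{ANSS} gives
\begin{equation}\label{eq:area}
\sup_L\ \E\Big(\sup_{t,\alpha}\Ent(e^{-itH_L^{XY}}e_\alpha)\Big)<\infty .
\end{equation}

Our first model has one interacting bond:
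\begin{equation}\label{eq:imp}
H_L=H_L^{XY}+\Delta\,n_0n_1 .
\end{equation}
The new term is $\frac\Delta4\sigma_0^z\sigma_1^z$, up to a field on two sites and a constant. Let $\psi=\bigotimes_{x\in\Z}\psi_x$ be a non-random product state. We use the same letter for its restriction to $\Lambda_L$. The number
\[
\varrho_x=\langle\psi,(n_x-n_{x+1})^2\psi\rangle
\]
is the probability of finding a domain wall on the bond $(x,x+1)$. We say that $\psi$ has a \emph{positive density of domain walls} if $\frac1m\sum_{x=1}^m\varrho_{x}$ and $\frac1m\sum_{x=1}^m\varrho_{-x}$ have positive limits. Examples are the N\'eel state, the state polarized in the $x$-direction, and almost every uniformly random up-down configuration or Haar random product state.

\begin{thm}\label{thm:one}
Let $\Delta\ne0$. There is $\kappa_0>0$ such that the following holds for $0<\kappa<\kappa_0$. For $L\ge1$ and $T\ge2$ put $\ell=\min\{L,\log T\}$.

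\emph{(a)} There is $C<\infty$ such that
\[
\E\Big(\sup_\psi\sup_{|t|\le T}\Ent(e^{-itH_L}\psi)\Big)\le C\ell
\]
for all $L$ and $T$, where $\psi$ runs over all unit vectors with $\Ent(\psi)=0$. The same bound holds almost surely with a random constant.

\emph{(b)} There is an event $\Omega_\kappa$, with $\PP(\Omega_\kappa)\ge\frac12$ and $\PP(\Omega_\kappa)\to1$ as $\kappa\to0$, which has the following property. For every product state $\psi$ with a positive density of domain walls there is a non-random $c>0$ such that, almost surely on $\Omega_\kappa$,
\begin{equation}\label{eq:lower}
\big|\{t\in[0,T]:\ \Ent(e^{-itH_L}\psi)<c\ell\}\big|\le Te^{-c\ell}
\end{equation}
for all $L$ and $T$ for which $\ell$ exceeds a finite random threshold.
\end{thm}

Averaging gives both halves of the predicted picture, logarithmic growth and saturation at a volume law after an exponentially long time.

\begin{cor}\label{cor:law}
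For $\Delta$, $\kappa$ and $\psi$ as in Theorem~\ref{thm:one}(b) there are $0<c<C<\infty$ such that
\[
c\min\{L,\log T\}\le\E\Big(\frac1T\int_0^T\Ent(e^{-itH_L}\psi)\,dt\Big)\le C\min\{L,\log T\}
\]
whenever $L$ and $T$ are large enough.
\end{cor}

Our second model is a ladder. We add a second XY chain, whose operators carry a tilde, and put an Ising term on every rung:
\begin{equation}\label{eq:ladder}
H_L^{\rm lad}=H_L^{XY}+\tau\sum_{x=-L}^L(\tilde a_x^*\tilde a_{x+1}+\tilde a_{x+1}^*\tilde a_x)+\sum_{x\in\Lambda_L}w_x\tilde n_x+\Delta\sum_{x\in\Lambda_L}n_x\tilde n_x .
\end{equation}
The $w_x\in[-1,1]$ are i.i.d.\ and independent of the first leg. Their density is bounded, and bounded away from zero on some interval. After a Jordan-Wigner transform, \eqref{eq:ladder} is the Hubbard chain with spin dependent hopping and disorder. The entanglement $\Ent$ now refers to the rungs $x\le0$. We allow $L=\infty$, in which case the Hilbert space is spanned by the configurations with finitely many up-spins.

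\begin{thm}\label{thm:two}
Let $\Delta\ne0$ and $0<\kappa<\kappa_0$. There is $\tau_0>0$ such that for $0<\tau<\tau_0$ there are $c,C>0$ with the following property. For every $T\ge C$ there is a non-random configuration $\alpha$, with all up-spins in $|x|\le C\log T$, such that with probability at least $c$
\begin{equation}\label{eq:lower2}
\big|\{t\in[0,T]:\ \Ent(e^{-itH_L^{\rm lad}}e_\alpha)<c\log T\}\big|\le T^{1-c}\quad\text{for all }C\log T\le L\le\infty .
\end{equation}
In particular, for these $L$,
\begin{equation}\label{eq:noarea}
\E\Big(\sup_{\alpha}\sup_{0\le t\le T}\Ent(e^{-itH_L^{\rm lad}}e_\alpha)\Big)\ge c^2\log T .
\end{equation}
Moreover, almost surely,
\begin{equation}\label{eq:limsup}
\limsup_{T\to\infty}\frac1{\log T}\sup_{\alpha}\sup_{0\le t\le T}\Ent(e^{-itH_\infty^{\rm lad}}e_\alpha)\ge c .
\end{equation}
\end{thm}

For $\Delta=0$ the left side of \eqref{eq:noarea} is bounded in $T$ and $L$, by \eqref{eq:area} applied to each leg. The configuration $\alpha$ has one up-spin on the second leg, at the origin, and two N\'eel segments on the first leg, whose length and distance from the origin are of order $\log T$. Related models of a mobile impurity in an Anderson insulator have been studied numerically in \cite{Brighi,Sierant}.

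We should also say what is not proved. In Theorem~\ref{thm:two} the initial state depends on $T$, and we give no upper bound for the ladder. Both theorems use strong disorder and the randomness of the couplings $\mu_x$. The corresponding lower bound for the random field XXZ chain remains open.

The proofs follow the dephasing picture of \cite{SPA,HNO}. We regard the system as a small interacting center attached to two free leads, and diagonalize the leads. A left mode and a right mode, with energies $\omega_i,\omega_j$ and weak couplings $\lambda_i,\lambda_j$ to the center, interact through a term $\lambda_i^2\lambda_j^2K(\omega_i,\omega_j)$. Two facts exclude cancellations. First, $K$ is a rational function which can be estimated at complex energies, and subharmonicity turns this into a lower bound at most real energies. Second, the joint law of the $(\omega_i,\log\lambda_i)$ is dominated by a product measure, up to a factor exponential in the length of the lead. At strong disorder this factor is negligible on the scale of the couplings.

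Section~\ref{sec:eff} sets up the leads and the function $K$. Section~\ref{sec:deph} shows that a lower bound on $K$ makes product states dephase. Theorem~\ref{thm:one} is proved in Section~\ref{sec:one} and Theorem~\ref{thm:two} in Section~\ref{sec:two}. Some general tools are stated in Section~\ref{sec:basics}.

\section{On the Effective Interaction Between Localized Modes}\label{sec:eff}

Put $\gamma=\log(1/\kappa)$. For an integer $N\ge1$ we use the two scales
\begin{equation}
\eta=\eta_N=\kappa^{N/20},\qquad g=g_N=\eta_N^{1/100}.
\end{equation}
Constants may change from line to line. Those called $C_0$ or $c_0$ depend only on $\Delta$ and on the distributions. Those called $C$ or $c$ may also depend on $\kappa$ and on other fixed data. For any fixed $p>0$ and small $\kappa$ we have $(C_0\gamma)^{4N}\le\eta_N^{-p}$ for \emph{all} $N\ge1$. We use this finitely many times without comment, and these uses determine $\kappa_0$.

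\subsection{Leads and junctions}

The Jordan-Wigner operators $c_x=a_x\prod_{y<x}(1-2n_y)$ turn the XY chain into $c^*hc=\sum h_{xy}c_x^*c_y$. Here $h$ is the Jacobi matrix with $h_{xx}=\nu_x$ and $h_{x,x+1}=\kappa\mu_x$, so $\|h\|\le3$. An even polynomial in the $c_x,c_x^*$ of an interval acts only on the spins of that interval.

For a finite interval $B$ let $Q_B(x,y)=\sum_\phi|\phi(x)\phi(y)|$, where the sum is over the normalized eigenvectors of the restriction of $h$ to $B$. For small $\kappa$,
\begin{equation}\label{eq:EL}
\E\,Q_B(x,y)\le C_0\,\kappa^{0.99|x-y|}.
\end{equation}
This is the standard large disorder estimate. Conditionally on $(\mu_x)$, the $s$-th moment of the Green function is at most $C_s(C_s\kappa^s)^{|x-y|}$ for each $0<s<1$ \cite{AM}. This passes to $Q_B$ \cite[Chapter 7]{AW}, and one takes $s$ close to $1$.

Fix $r\ge0$. We divide $\Lambda_{r+N}$ into the \emph{center} $\Lambda_r$ and two \emph{leads} of $N$ sites each. Put $c_-=c_{-r}$ and $c_+=c_{r+1}$. When we work within one lead, we number its sites $1,\dots,N$ starting next to the center, and write $J$ for the restriction of $h$ to it. Let $\omega_i$ and $\phi_i$ be the eigenvalues and real normalized eigenvectors of $J$, with $\phi_i(1)>0$. Put
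\[
b_i=\sum_x\phi_i(x)c_x,\qquad\lambda_i=\kappa\mu\,\phi_i(1)\in(0,\kappa],
\]
where $\kappa\mu$ is the coupling of the lead to the center. The modes of the two leads are indexed by disjoint sets $\M_-$ and $\M_+$. For $I\subset\M=\M_-\cup\M_+$ define
\begin{equation}\label{eq:HI}
H_I=c^*h_{\Lambda_r}c+\W+\sum_{\pm}\sum_{i\in I\cap\M_\pm}\big(\omega_ib_i^*b_i+\lambda_i(b_i^*c_\pm+c_\pm^*b_i)\big)
\end{equation}
on the Fock space of the center and of the modes in $I$. The interaction $\W$ is one of the following.
\begin{itemize}
\item For Theorem~\ref{thm:one}, $r=0$ and $\W=\Delta c_0^*c_1^*c_1c_0$.
\item For Theorem~\ref{thm:two}, we tensor the Fock space with $\ell^2(\Lambda_r)$, which describes one up-spin on the second leg. Its position operator is $X$, and $\W=\tilde h+\Delta c_X^*c_X$. Here $\tilde h$ is the Jacobi matrix on $\Lambda_r$ with entries $w_x$ and $\tau$. In this case $r\le N/2$ and $N$ is large.
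\end{itemize}
In both cases $H_I$ conserves the number of fermions and acts on a space of dimension at most $16^N$. The operator $H_I-\W$ is the second quantization of a compression $h_I$ of $h$. The full \emph{junction Hamiltonian} is $H=H_\M$.

Let $\PP_0$ be the law under which the pairs $(\omega_i,-\log\lambda_i)$, $i\in\M$, are independent and uniform on $[-3,3]\times[0,2\gamma N]$. The operator $H_\emptyset$ is independent of the leads, and in the probability estimates of Sections~\ref{sec:eff} and~\ref{sec:deph} it is held fixed.

\begin{lem}\label{lem:iid}
If an event $A$ for the data $(\omega_i,\lambda_i)$ is invariant under relabeling the modes within each lead, then $\PP(A)\le(C_0\gamma)^{2N}\PP_0(A)$.
\end{lem}

\begin{proof}
Consider one lead. The eigenvalue equation gives $|\phi_i(x)|\le(5/\kappa\mu_-)^{x-1}\phi_i(1)$. Hence
\begin{equation}\label{eq:transfer}
|\phi_i(x)|\le\kappa^{-1.01x}\lambda_i ,
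\end{equation}
and $\lambda_i\ge\kappa^{2N}$ by normalization. So the data lie in the support of $\PP_0$.

Let $t_0$ be the coupling to the center and $t_1,\dots,t_{N-1}$ the off-diagonal entries of $J$. The matrix $J$ is determined by its ordered eigenvalues and the unit vector $q=(\phi_i(1))_i$. With surface measure for $q$, the Jacobian of the map $(\omega,q)\mapsto J$ is $\prod_{x\ge1}t_x/\prod_iq_i$ \cite[Lemma 2.9]{DE}. Since $(t_0,q)$ are polar coordinates for $\lambda=t_0q$, this says
\[
\prod_{x=1}^Nd\nu_x\prod_{x=0}^{N-1}d\log t_x=\prod_{i}d\omega_i\,d\log\lambda_i .
\]
The densities of $\nu_x$ and $\log t_x$ are bounded independently of $\kappa$. So the ordered data have density at most $C_0^N$. Forgetting the order, their law is at most $C_0^N(12\gamma N)^N/N!\le(C_0\gamma)^N$ times the uniform one. The two leads are independent.
\end{proof}

\begin{lem}\label{lem:NR}
For every $N\ge1$, with probability at least $1-g^{1/2}$,
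\begin{equation}\label{eq:NR}
|E-E'+m\cdot\omega|\ge2g
\end{equation}
for all $I\subset\M$, all eigenvalues $E,E'$ of $H_I$ and all nonzero $m\in\{0,\pm1\}^{\M\setminus I}$.
\end{lem}

\begin{proof}
There are at most $C_0^N$ conditions. Under $\PP_0$ each fails with probability at most $g$, because $H_I$ does not depend on the $\omega_i$ with $i\notin I$. Apply Lemma~\ref{lem:iid}.
\end{proof}

\subsection{The function $K$}

A \emph{level} of $H_I$ is an eigenvalue $E$ of its restriction to a sector of fixed particle number. Its \emph{gap} $g_E$ is its distance to the other eigenvalues of that restriction, counted with multiplicity, or $1$ if this is smaller. We call $E$ \emph{isolated} if $g_E\ge g$.

Let $g_E>0$. Add two auxiliary fermion modes $b,b'$ and consider, for $\omega,\omega'\in\C$,
\begin{equation}\label{eq:twomode}
H_I+\omega b^*b+\omega'b'^*b'+\lambda(b^*c_-+c_-^*b)+\lambda'(b'^*c_++c_+^*b').
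\end{equation}
Let $d(\omega,\omega')$ be the minimum of $1$ and of the numbers $|E'-E+m\omega+m'\omega'|$. Here $(m,m')\in\{0,\pm1\}^2$ is nonzero, and $E'$ runs over the levels whose particle number is within $2$ of that of $E$. If $d>0$ and $a,a'\in\{0,1\}$, then $E+a\omega+a'\omega'$ is a simple level of \eqref{eq:twomode} at $\lambda=\lambda'=0$. It continues to an analytic function $E_{aa'}(\lambda,\lambda')$. This function is even in each variable, as one sees from $b\to-b$ and $b'\to-b'$. We define
\begin{equation}
K(\omega,\omega')=\text{the coefficient of $\lambda^2\lambda'^2$ in }E_{11}-E_{10}-E_{01}+E_{00}.
\end{equation}

By the perturbation formula \eqref{eq:kato}, $K$ is a fixed finite combination of traces. Each contains three reduced resolvents and at least one rank one projection. So $K$ is a rational function, finite where $d>0$, and
\begin{equation}\label{eq:Kbound}
|K|\le C_0(g_Ed)^{-3}.
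\end{equation}
The definition makes sense with any self-adjoint, number conserving operator in place of $H_I$. If $E$ is isolated and the operator is changed by at most $\epsilon\le g/4$ in norm, the same formula and the resolvent identity give
\begin{equation}\label{eq:Kstable}
|K-K^{\rm new}|\le C_0\,\epsilon\,\big(g\min\{d,d^{\rm new}\}\big)^{-4}.
\end{equation}

We call the modes in $I_*=\{i:\lambda_i>\eta\}$ \emph{strong} and the others \emph{weak}. Put
\[
H^0=H_{I_*}+\sum_{i\notin I_*}\omega_ib_i^*b_i,\qquad\text{so that}\qquad\|H-H^0\|\le2N\eta .
\]
An occupation pattern of the weak modes is written $a=(a^-,a^+)\in\{0,1\}^{\M\setminus I_*}$.

\begin{lem}\label{lem:expand}
Assume \eqref{eq:NR}, and let $E$ be an isolated level of $H_{I_*}$. Then $E+a\cdot\omega$ is an isolated level of $H^0$. The corresponding level of $H$ has the form
\[
E(a)=E^-(a^-)+E^+(a^+)+\sum_{i\in\M_-\setminus I_*}\ \sum_{j\in\M_+\setminus I_*}a_ia_j\lambda_i^2\lambda_j^2K(\omega_i,\omega_j)+R(a),
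\]
for some functions $E^\pm$, with $|R(a)|\le\eta^{5.5}$.
\end{lem}

\begin{proof}
The first claim is immediate from \eqref{eq:NR}. The level of $H^0+z(H-H^0)$ is analytic, and moves by at most $g/4$, for $|z|\le g/(8N\eta)$. Its Taylor coefficients are polynomials in the weak $\lambda_i$, even in each of them. By Cauchy's estimate, the terms of degree at least $6$ contribute at most $g(8N\eta/g)^6\le\eta^{5.5}$ at $z=1$.

Each remaining monomial contains at most two of the $\lambda_i$. Its coefficient can be computed with all other weak couplings set to zero, so it depends only on the occupations of the modes which occur in it. For $i\in\M_-$ and $j\in\M_+$ this is the problem \eqref{eq:twomode}. Thus the coefficient of $\lambda_i^2\lambda_j^2$ is $a_ia_jK(\omega_i,\omega_j)$, plus a function of $a_i$, plus a function of $a_j$.
\end{proof}

The next lemma removes the free part of the coupling from the formula for $K$.

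\begin{lem}\label{lem:rotate}
Let $u=(\omega-h_I)^{-1}\delta_{-r}$ and $v=(\omega'-h_I)^{-1}\delta_{r+1}$. Let $\W(\beta,\beta')$ be obtained from $\W$ by the substitutions
\[
c_x\to c_x+\beta u_xb+\beta'v_xb',\qquad c_x^*\to c_x^*+\beta u_xb^*+\beta'v_xb'^* .
\]
Then $K$ is the coefficient of $\beta^2\beta'^2$ in $E_{11}-E_{10}-E_{01}+E_{00}$, where the $E_{aa'}$ now denote the perturbed levels of
\begin{equation}\label{eq:rotated}
H_I+\omega b^*b+\omega'b'^*b'+\W(\beta,\beta')-\W .
\end{equation}
The same is true if $h_I$ is replaced by any real symmetric matrix.
\end{lem}

\begin{proof}
Both sides are rational, so we may take $\omega,\omega'$ real and generic. The one-particle matrix of the free part of \eqref{eq:twomode} is brought to block diagonal form $h^\sharp\oplus\omega^\sharp\oplus\omega'^\sharp$ by an orthogonal matrix which is analytic in $(\lambda,\lambda')$ and equals $1$ at the origin. The eigenvector for $\omega^\sharp$ has components $\lambda u_x^\sharp$ on the center, with $u^\sharp$ analytic and equal to $u$ at the origin. The eigenvector for $\omega'^\sharp$ similarly has components $\lambda'v_x^\sharp$. After this change of basis, $c_x$ is replaced in $\W$ by
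\[
c_x^\sharp+\beta u_x^\sharp b+\beta'v_x^\sharp b',\qquad(\beta,\beta')=(\lambda,\lambda').
\]
Here $c_x^\sharp$ does not involve $b,b'$ and equals $c_x$ at the origin.

Now treat $\beta,\beta'$ as independent variables. The alternating sum of levels is even in each of them. It vanishes if $\beta=0$, because then $b$ decouples and $E_{1a'}-E_{0a'}=\omega^\sharp$. It also vanishes if $\beta'=0$. So it equals $\beta^2\beta'^2f(\lambda,\lambda',\beta,\beta')$ with $f$ analytic, and $K=f(0)$. We may therefore compute $K$ at $\lambda=\lambda'=0$, which is \eqref{eq:rotated}.
\end{proof}

We call an isolated level \emph{$\delta$-regular} if $|K|\ge\eta^{0.1}$ on $[-3,3]^2$, outside a set of normalized Lebesgue measure at most $\delta$. To verify this property we use subharmonicity, in the spirit of Herman \cite{Herman}. Fix $Y\ge10$, and let $P_Y$ be the probability measure on $\R$ with density $Y/\pi(x^2+Y^2)$. For real $\xi$ put
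\[
k_\xi(z)=K(\xi+2z,z).
\]
Since $|2m+m'|\ge1$ for $(m,m')\ne0$, the poles of $k_\xi$ are real, $d(\xi+2iY,iY)=1$, and
\begin{equation}\label{eq:dint}
\int d(\xi+2x,x)^{-1/2}\,dP_Y(x)\le C_0\cdot\#\{\text{levels $E'$ in the definition of $d$}\}.
\end{equation}

\begin{lem}\label{lem:jensen}
Let $E$ be isolated and $A\ge1$. Suppose that for all $|\xi|\le9$,
\[
\int|k_\xi|^{1/8}\,dP_Y\le e^A\qquad\text{and}\qquad|k_\xi(iY)|\ge e^{-A}.
\]
Then $E$ is $(C_YA/N)$-regular, with $C_Y$ depending only on $Y$.
\end{lem}

\begin{proof}
The integral $\int\log|x-z|\,dP_Y(x)$ equals $\log|iY-z|$ if $\operatorname{Im}z\le0$, and is larger otherwise. Factoring $k_\xi$ therefore gives $\int\log|k_\xi|\,dP_Y\ge-A$. By concavity, $\int\log^+|k_\xi|\,dP_Y\le8\log(1+e^A)\le16A$. So $\int\log^-|k_\xi|\,dP_Y\le17A$, and $P_Y(|k_\xi|<\eta^{0.1})\le C_0A/N$. Now integrate over $\xi$. The map $(\xi,x)\mapsto(\xi+2x,x)$ preserves area, and the image of $[-9,9]\times[-3,3]$ contains $[-3,3]^2$.
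\end{proof}

\section{The Dephasing of Product States}\label{sec:deph}

The entanglement will be carried by the weak modes in the \emph{windows}
\[
W_\pm=\{i\in\M_\pm:\ \eta^{1.1}\le\lambda_i\le\eta\}.
\]
Let $f$ be a function of the weak occupation patterns of one lead, and $\theta>0$. We say that $f$ is \emph{$\theta$-spread} if the following holds for every pattern $\tilde a$: the sum of $|f(a)|^2$, over those $a$ which differ from $\tilde a$ in fewer than $\theta N$ window modes, is at most $e^{-\theta N}\|f\|^2$.

\subsection{Dephasing of spread vectors}

\begin{prop}\label{prop:deph}
For every $\theta>0$ there are $\delta,c>0$ such that for large $N$, with probability at least $1-e^{-cN}$, \eqref{eq:NR} and the following statement hold. Let $E$ be a $\delta$-regular level of $H_{I_*}$, let $f^-,f^+$ be $\theta$-spread, and let $M_t$ be the matrix
\[
M_t(a^-,a^+)=f^-(a^-)f^+(a^+)e^{-itE(a^-,a^+)}.
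\]
Then its operator norm satisfies
\[
\frac1T\int_0^T\|M_t\|^2\,dt\le e^{-cN}\|f^-\|^2\|f^+\|^2\qquad\text{for all }T\ge\eta^{-6}.
\]
\end{prop}

\begin{proof}
Fix a set $I$, the label of a level of $H_I$, and $m\in\{0,\pm1\}^{\M\setminus I}$. Fix also sets $S_\pm\subset\M_\pm\setminus I$, of size at least $\theta N$, on which $m$ does not vanish. There are at most $C_0^N$ such choices. Put $y_i=\lambda_i^2$ and
\[
\mathcal Q=\sum_{i\in\M_-\setminus I}\ \sum_{j\in\M_+\setminus I}m_im_jy_iy_jK(\omega_i,\omega_j).
\]
We bound the $\PP_0$-probability that the level is $\delta$-regular, that $y_i\ge\eta^{2.2}$ on $S_-\cup S_+$, and that $|\mathcal Q|<\eta^{4.7}$.

Condition on the data of the modes in $I$. This fixes $K$. The sections of the set $\{|K|<\eta^{0.1}\}$ at fixed $\omega$ have normalized measure at most $\sqrt\delta$, except for $\omega$ in a set of normalized measure $\sqrt\delta$. So, outside an event of probability $2\delta^{\theta N/2}$, there are $i\in S_-$ and $j\in S_+$ with $|K(\omega_i,\omega_j)|\ge\eta^{0.1}$. Take the first such pair, and condition on everything except $y_i$ and $y_j$. Then
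\[
\mathcal Q=\big(\pm K(\omega_i,\omega_j)y_j+A_1\big)y_i+A_2y_j+A_3
\]
with fixed $A_1,A_2,A_3$. On $[\eta^{2.2},1]$ the densities of $y_i$ and $y_j$ are at most $\eta^{-2.2}$. So the probability that $y_j$ lies in this interval and the bracket has modulus less than $\eta^{2.4}$ is at most $2\eta^{0.1}$. If the bracket is larger, the probability that $y_i$ lies in this interval and $|\mathcal Q|<\eta^{4.7}$ is at most $2\eta^{0.1}$.

By Lemma~\ref{lem:iid}, the $\PP$-probability that this happens for some choice is at most
\[
(C_0\gamma)^{2N}\big(2\delta^{\theta N/2}+4\eta^{0.1}\big).
\]
This is exponentially small if $\delta=\delta(\theta,\kappa)$ is small. We exclude this event and the exceptional event of Lemma~\ref{lem:NR}.

Now let $a$ and $\tilde a$ differ in at least $\theta N$ modes of each window. Taking $I=I_*$ and $m=a-\tilde a$, we get from Lemma~\ref{lem:expand} that
\[
\mathcal D=E(a^-,a^+)-E(\tilde a^-,a^+)-E(a^-,\tilde a^+)+E(\tilde a^-,\tilde a^+)
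\]
has modulus at least $\eta^{4.7}-4\eta^{5.5}\ge\eta^5$. For normalized $f^\pm$,
\[
\|M_t\|^4\le\tr(M_tM_t^*)^2=\sum_{a,\tilde a}|f^-(a^-)f^-(\tilde a^-)f^+(a^+)f^+(\tilde a^+)|^2e^{-it\mathcal D}.
\]
The pairs $a,\tilde a$ not covered above have total weight at most $2e^{-\theta N}$. So the time average of $\|M_t\|^4$ is at most $2e^{-\theta N}+2/(T\eta^5)\le2e^{-\theta N}+2\eta$.
\end{proof}

\subsection{Product states are spread}

Consider one lead, with sites numbered from the center. Let $p$ be the projection onto its window modes, and
\[
Z=\{x:\ 0.052N\le x\le0.053N\}.
\]
The joint eigenvectors of the $b_i^*b_i$ form the \emph{occupation basis} of the spins of the lead.

\begin{prop}\label{prop:spread}
For every $\rho>0$ there are $\theta,c,C>0$ with the following property. Let $\psi$ be a non-random product state of the lead with $\sum_{x,x+1\in Z}\varrho_x\ge\rho N$. For large $N$, with probability at least $1-e^{-cN}$,
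\begin{equation}\label{eq:window}
\|(1-p)\delta_x\|\le e^{-cN}\qquad\text{for all }x\in Z,
\end{equation}
and there is a vector $\varphi$ with $\|\varphi\|\le1$ and $\|\varphi-\psi\|\le CN^{-1/2}$ whose coefficients in the occupation basis are $\theta$-spread for each fixed occupation of the strong modes.
\end{prop}

\begin{proof}
By \eqref{eq:EL}, outside an exponentially unlikely event, the correlator of the lead satisfies $Q(1,x)\le\kappa^{0.051N}$ for all $x\in Z$. Then $\sum_{i\ \rm strong}|\phi_i(x)|\le Q(1,x)/\eta\le\kappa^{0.001N}$. If $\lambda_i<\eta^{1.1}$, then \eqref{eq:transfer} gives $|\phi_i(x)|\le\kappa^{0.001N}$. This proves \eqref{eq:window}.

We construct an observable which is large in $\psi$ but small in every vector of the occupation basis. Let $\Gamma_{xy}=\langle\psi,c_y^*c_x\psi\rangle$. This matrix is not random. For a product state,
\[
\varrho_x\le|\Gamma_{xx}-\Gamma_{x+1,x+1}|+2|\Gamma_{x,x+1}| .
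\]
This is the inequality $s+s'\le|s-s'|+2\sqrt{ss'}$, applied to the probabilities of the two kinds of domain wall. The entry $[J,\Gamma]_{x,x+1}$ is affine in $\nu_x$ with slope $\Gamma_{x,x+1}$. It is affine in $\mu_x$ with slope $\kappa(\Gamma_{x+1,x+1}-\Gamma_{xx})$. Hence $\E|[J,\Gamma]_{x,x+1}|\ge c\varrho_x$. Each random parameter affects at most three of these entries, by a bounded amount. By the bounded differences inequality there is $c_1>0$ such that, outside an exponentially unlikely event,
\[
\Xi=\sum_{x,x+1\in Z}|[J,\Gamma]_{x,x+1}|\ge c_1N .
\]

Choose a Hermitian matrix $B$, with entries of modulus one on the bonds of $Z$ and zero elsewhere, such that $\tr(i[\Gamma,J]B)=2\Xi$. Put $A=i[J,B]$ and $A'=i[J,pBp]=pAp$. The operator $c^*Ac$ has expectation $2\Xi$ in $\psi$. It is a sum of $O(N)$ bounded terms, each acting on at most three adjacent spins, so its variance is $O(N)$. By \eqref{eq:window}, the trace norm of $A-A'$ is at most $1$ for large $N$, and so is the norm of $c^*(A-A')c$. Let $\Pi$ be the spectral projection of $c^*A'c$ for $[c_1N,\infty)$. Then $\varphi=\Pi\psi$ satisfies $\|\varphi-\psi\|\le CN^{-1/2}$ by Chebyshev's inequality.

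In the basis $(\phi_i)$ the matrix $A'$ has zero diagonal, and $\|A'\|\le12$. Let $e$ be the basis vector with set of occupied modes $O$. For $0\le s\le1/12$, Hadamard's inequality gives
\[
\langle e,e^{sc^*A'c}e\rangle=\det\big((e^{sA'})_{ij}\big)_{i,j\in O}\le(1+144s^2)^N .
\]
Taking $s$ small, we obtain $\|\Pi e\|^2\le e^{-c_2N}$ for some $c_2>0$.

The projection $\Pi$ commutes with the occupation numbers outside the window. So if $F$ projects onto one pattern of the window modes, then $F\Pi F$ is diagonal in the occupation basis, and $\|F\Pi\|^2\le e^{-c_2N}$. For small $\theta\le c_2/2$, a Hamming ball of radius $\theta N$ contains at most $e^{c_2N/2}$ window patterns. Every vector in the range of $\Pi$ therefore has at most a fraction $e^{-\theta N}$ of its weight in such a ball. This applies to each component of $\varphi$ with fixed strong occupations.
\end{proof}

\section{The XY Chain with One Interacting Bond}\label{sec:one}

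This section contains the proof of Theorem~\ref{thm:one}. Here $r=0$, so the junction Hamiltonian with leads of length $N$ is the operator $H_N$ of \eqref{eq:imp}.

\subsection{Reduction to finite volume and the upper bound}

Following \cite{NR,TB1}, we pass to an interaction picture. Write $H_L=H_L^{\rm dec}+B$, where $B$ contains the hopping and the Ising term on the bond $(0,1)$. Put $U_L(t)=e^{itH_L^{\rm dec}}e^{-itH_L}$. The factor $e^{itH_L^{\rm dec}}$ does not change Schmidt coefficients. The generator of $U_L(t)$ is $B$, with $c_0$ and $c_1$ evolved freely in their half chains. Let
\[
q_N=Q_{[-N,0]}(0,-N)+Q_{[1,N+1]}(1,N+1).
\]
For $N<L$, Duhamel's formula shows that these evolved operators change by at most $|t|q_N$ if $L$ is replaced by $N$. Hence
\begin{equation}\label{eq:trunc}
\|U_L(t)-U_N(t)\|\le CT^2q_N\qquad(|t|\le T,\ N<L).
\end{equation}
By \eqref{eq:EL}, $\E q_N\le C\kappa^{0.99N}$. Almost surely, $q_N\le\kappa^{0.9N}$ for all large $N$.

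\begin{proof}[Proof of Theorem~\ref{thm:one}(a)]
Let $p_1\ge p_2\ge\dots$ be the squared Schmidt coefficients of $U_L(t)\psi$. The vector $U_N(t)\psi$ has Schmidt rank at most $4^{N+1}$. So $\sum_{k>4^{N+1}}p_k\le\min\{1,CT^2q_N\}$ for $N<L$, and this sum vanishes for $N\ge L$. Since $\sum_k(2k^2)^{-1}\le1$,
\[
\Ent(e^{-itH_L}\psi)\le\sum_kp_k\log(2k^2)\le C+C\sum_{0\le N<L}\min\{1,T^2q_N\}.
\]
Both claims follow from the bounds on $q_N$.
\end{proof}

\subsection{Diagonalization of the center}

We add the strong modes to the center scale by scale, as in the avalanche picture of \cite{DH}. For small $\kappa$ their couplings decrease much faster than the level spacing.

\begin{prop}\label{prop:diag}
There is an event $\Omega_\kappa$, with $\PP(\Omega_\kappa)\to1$ as $\kappa\to0$, on which the following holds for every $N\ge1$.
\begin{enumerate}
\item[(i)] Condition \eqref{eq:NR} holds, and all levels of $H_{I_*}$ are isolated and $(C/N)$-regular.
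\item[(ii)] There is a unitary $V$ with $\|V-1\|\le1/8$ such that $D=V^*H_NV$ is diagonal in the joint eigenbasis of $n_0$, $n_1$ and all $b_i^*b_i$. Its eigenvalues are $E_s(a)$, where $s$ is the occupation pattern of the center and the strong modes, $E_s$ is a level of $H_{I_*}$, and $a$ is the pattern of the weak modes.
\end{enumerate}
\end{prop}

\begin{proof}
Write $A_N$ for the operator $H_{I_*}$ built from leads of length $N$. Put $A_0=\nu_0n_0+\nu_1n_1+\Delta n_0n_1$. Let $\Omega_\kappa$ be the event that
\begin{itemize}
\item the eigenvalues of $A_0$ are $2g_1$-separated,
\item \eqref{eq:NR} holds for all $N\ge1$,
\item for all $N\ge20$, both leads of length $N$ satisfy $Q(1,N)\le\kappa^{0.9N}$.
\end{itemize}
By Lemma~\ref{lem:NR} and \eqref{eq:EL}, $\PP(\Omega_\kappa)\to1$.

\emph{Step 1: Matching modes.} Let $\phi$ be a strong mode of a lead of length $N-1$. Such modes exist only if $N>20$. We have $|\phi(N-1)|\le Q(1,N-1)/\eta_{N-1}\le\kappa^{N/2}$. So $\phi$ solves the eigenvalue equation of the lead of length $N$ up to an error $\kappa^{N/2}$. The eigenvalues of that lead are $2g_N$-separated by \eqref{eq:NR}. Hence it has a mode whose energy, eigenvector and coupling are within $\kappa^{N/3}$ of those of $\phi$. By orthogonality, different $\phi$ have different partners. The partners are strong at scale $N$, since $\eta_{N-1}-\kappa^{N/3}>\eta_N$.

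The sum $\sum_i\lambda_i^2=(\kappa\mu)^2$ over a lead does not depend on its length. So the unmatched modes of the longer lead have $\sum\lambda_i^2\le N\eta_{N-1}^2+2N\kappa^{N/3}\le3N\eta_{N-1}^2$. Identify matched modes, and put
\[
A_N^0=A_{N-1}+\sum_{i\ \text{strong, unmatched}}\omega_ib_i^*b_i .
\]
Since $\eta_{N-1}\le\eta_N^{1/2}$ for $N\ge2$, we get
\begin{equation}\label{eq:step}
\|A_N-A_N^0\|\le\eta_N^{1/3}.
\end{equation}
This also holds for $N=1$, where the difference is the hopping term on the bond $(0,1)$.

\emph{Step 2: Gaps and eigenvectors.} We claim that the eigenvalues of $A_N^0$ and of $A_N$ are $g_N$-separated. Two eigenvalues of $A_N^0$ with the same occupation of the new modes differ by at least $2g_N$, by induction. For different occupations we apply \eqref{eq:NR}, with $I$ the set of matched modes, and use $\|H_I-A_{N-1}\|\le\eta_N^{1/3}$. Together with \eqref{eq:step} this proves the claim.

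By Section~\ref{sec:pert}, the eigenbasis of $A_N^0$ is mapped to that of $A_N$ by a number conserving unitary within $C_04^N\eta_N^{1/3}/g_N\le\eta_N^{1/4}$ of the identity. The same holds for the step from $H^0$ to $H_N$. The operator $A_0$ is diagonal, and $\sum_N\eta_N^{1/4}\to0$ as $\kappa\to0$. Composing these unitaries proves (ii).

\emph{Step 3: Regularity.} A level of $A_N$ descends from levels of $A_{N-1},\dots,A_0$. Let $K^{(N)},\dots,K^{(0)}$ be the associated functions. Adding decoupled modes does not change $K$. So \eqref{eq:Kstable}, \eqref{eq:dint} and \eqref{eq:step} give, for $1\le j\le N$,
\begin{equation}\label{eq:tele}
|k_\xi^{(j)}(iY)-k_\xi^{(j-1)}(iY)|\le\eta_j^{1/4},\qquad\int|k_\xi^{(j)}-k_\xi^{(j-1)}|^{1/8}\,dP_Y\le C_016^j\eta_j^{1/32}.
\end{equation}

We compute $K^{(0)}$ at $(\omega,\omega')=(\xi+2iY,iY)$ by Lemma~\ref{lem:rotate}, with one-particle matrix $\diag(\nu_0,\nu_1)$. Then $u_0=(\omega-\nu_0)^{-1}$, $v_1=(\omega'-\nu_1)^{-1}$ and $u_1=v_0=0$. The operator \eqref{eq:rotated} conserves $n_0+b^*b$ and $n_1+b'^*b'$. So every energy denominator has imaginary part of modulus at least $Y$. First order perturbation theory contributes $\Delta u_0^2v_1^2$, and therefore
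\[
|K^{(0)}-\Delta u_0^2v_1^2|\le C_0|u_0v_1|^2/Y .
\]
Fix $Y=Y(\Delta)$ large. Then $|k_\xi^{(0)}(iY)|\ge c_0$ for $|\xi|\le9$. By \eqref{eq:tele}, $|k_\xi^{(N)}(iY)|\ge c_0/2$ for all $N$ if $\kappa$ is small. By \eqref{eq:Kbound}, \eqref{eq:dint} and \eqref{eq:tele}, $\int|k_\xi^{(N)}|^{1/8}dP_Y\le C$ for all $N$. Lemma~\ref{lem:jensen} now gives (i).
\end{proof}

\subsection{The lower bound}

We write $\|\Phi\|_\infty$ for the largest Schmidt coefficient of a vector $\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm:one}(b)]
There is $\rho>0$ such that, for large $N$, the state $\psi$ satisfies the hypothesis of Proposition~\ref{prop:spread} in both leads. Take $\theta$ from that proposition and $\delta$ from Proposition~\ref{prop:deph}. By the Borel-Cantelli lemma, almost surely the conclusions of both propositions hold for all large $N$. On $\Omega_\kappa$, all levels of $H_{I_*}$ are $\delta$-regular for large $N$.

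Given $L$ and $T$, let
\[
N=\min\{L,\lfloor\log T/(0.3\gamma)\rfloor\}.
\]
Then $T\ge\eta^{-6}$, and $N\ge c\ell$ for large $\ell$. If $N<L$, then $T^2q_N\le\kappa^{0.3N-0.6}$. So in all cases $\|U_L(t)-U_N(t)\|=o(1)$ on $[0,T]$ as $N\to\infty$.

Let $\Phi$ be the restriction of $\psi$ to $\Lambda_N$, with the factors in the two leads replaced by the vectors $\varphi$ of Proposition~\ref{prop:spread}. Put $\Phi_t=e^{-itD}\Phi$. By Proposition~\ref{prop:diag}(ii),
\begin{equation}\label{eq:close}
\|e^{-itH_N}\psi-\Phi_t\|\le\tfrac14+o(1)\qquad\text{for all }t.
\end{equation}
Each of the operators $n_0,n_1,b_i^*b_i$ acts on one side of the cut. So their joint eigenbasis is a product basis, and $\|\Phi_t\|_\infty$ is the operator norm of the coefficient matrix of $\Phi_t$. This matrix consists of blocks labeled by $s=(s^-,s^+)$. Each block is a matrix $M_t$ as in Proposition~\ref{prop:deph}, with level $E_s$. Bounding the squared norm by the sum of the squared norms of the blocks, we obtain
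\[
\frac1T\int_0^T\|\Phi_t\|_\infty^2\,dt\le e^{-cN}.
\]
Thus $\|\Phi_t\|_\infty\le e^{-cN/4}$ outside a set of times of measure $Te^{-cN/2}$.

Multiply $\Phi_t$ by $e^{itH_N^{\rm dec}}$ and tensor it with the remaining factors of $\psi$. This does not change $\|\Phi_t\|_\infty$. By \eqref{eq:close}, the resulting vector has overlap at least $\frac12$ with $U_L(t)\psi$. Lemma~\ref{lem:overlap} gives \eqref{eq:lower}.
\end{proof}

\section{The XY Ladder}\label{sec:two}

We now prove Theorem~\ref{thm:two}. The number of up-spins on each leg is conserved, and we work in the sector with one up-spin on the second leg. We call it the \emph{heavy particle}. The fermions of the first leg interact only through it. We use the second junction Hamiltonian of Section~\ref{sec:eff}, in which the heavy particle is confined to $\Lambda_r$, with
\[
r=\lfloor\varepsilon N\rfloor .
\]
We have to show that the heavy particle mediates a large enough interaction, and that the confinement is not felt up to time $\eta^{-6}$.

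The parameters are chosen in the following order. We fix $\kappa$, take $\theta$ from Proposition~\ref{prop:spread} with $\rho=1/2000$, and take $\delta$ from Proposition~\ref{prop:deph}. Then we choose $\varepsilon$ small, $\tau$ small, and $N$ large. In the proofs of the next three lemmas, constants do not depend on $\varepsilon$, $\tau$ or $N$. We put
\[
Y=\max\{10,4|\Delta|\},\qquad e^{-\sigma}=\frac{\kappa\mu_-}{6Y},\qquad\|f\|_{(j)}=\|e^{j\sigma|X|}f\| ,
\]
and write $(f,f')=\sum_xf(x)f'(x)$ for the bilinear pairing on $\ell^2(\Lambda_r)$.

\subsection{A polarizable state of the heavy particle}

We look for an eigenvector of $\tilde h$ which is shared between the sites $0$ and $1$. Such a state responds strongly to a perturbation.

\begin{lem}\label{lem:heavy}
Let $\tau$ be small and $r\ge1$. With probability at least $c\tau$, there are $\vartheta\in[\frac12,1]$ and an eigenvalue $E$ of $\tilde h$, with real normalized eigenvector $\chi$ and reduced resolvent $S$, such that
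\begin{gather}
\|\chi-\chi^0\|_{(4)}\le C\tau,\qquad\text{where }\chi^0=(1+\vartheta^2)^{-1/2}(\delta_0-\vartheta\delta_1),\label{eq:chi}\\
|\chi(x)|\le C\tau^{(|x|-1)/2},\qquad\|S\|\le C(\tau^{-1}+e^r),\label{eq:chitail}\\
\big|(f,Sf')-\vartheta\tau^{-1}f(1)f'(1)\big|\le C\|f\|_{(2)}\|f'\|_{(2)}\qquad\text{for all }f,f'\perp\chi .\label{eq:S}
\end{gather}
\end{lem}

\begin{proof}
Let $U$ be an interval on which the density of $w_x$ is bounded below, and let $E$ lie in its middle half. Let $G$ be the resolvent at $E$ of the restriction of $\tilde h$ to $\Lambda_r\setminus\{0,1\}$. By \cite{AM}, $\E|G(x,y)|^{1/2}\le C_0(C_0\tau^{1/2})^{|x-y|}$. By Markov's inequality and a union bound, with probability at least $\frac12$,
\[
|G(x,y)|\le C_0e^{|x|}\tau^{|x-y|/2}\qquad\text{for all }x,y .
\]
Call $E$ good if this holds and, in addition,
\[
w_1-E-\tau^2G(2,2)=\tau/\vartheta\qquad\text{for some }\vartheta\in[\tfrac12,1].
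\]
The set $\mathcal G$ of good energies does not depend on $w_0$, and $\E|\mathcal G|\ge c\tau$.

For good $E$, the restriction of $\tilde h$ to $\Lambda_r\setminus\{0\}$ has the resolvent
\[
G'=G+\vartheta\tau^{-1}\zeta\zeta^T,\qquad\zeta=\delta_1-\tau G\delta_2 .
\]
So $E$ is an eigenvalue of $\tilde h$ exactly if $w_0=E+\tau^2G(-1,-1)+\vartheta\tau$, and this value lies in $U$. The eigenvector is proportional to $\delta_0-\tau G\delta_{-1}-\vartheta\zeta$, which gives the bounds on $\chi$. By spectral averaging \cite{AW},
\[
\int_\R\langle\delta_0,1_{\mathcal G}(\tilde h)\delta_0\rangle\,dw_0=|\mathcal G| .
\]
The integrand is at most $1$ and vanishes for $w_0\notin U$. So $\tilde h$ has a good eigenvalue with probability at least $c\tau$.

Finally let $f,f'\perp\chi$. The solution of $(\tilde h-E)\phi=f'$ with $\phi(0)=0$ is $G'f'$, and it differs from $Sf'$ by a multiple of $\chi$. So $(f,Sf')=(f,G'f')$. This gives \eqref{eq:S} and the bound on $\|S\|$.
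\end{proof}

\subsection{The mediated interaction}

The number $E$ is a level of $H_I$ in the sector without fermions.

\begin{lem}\label{lem:ladreg}
Let $\varepsilon$ and $\tau$ be small and $N$ large. On the event of Lemma~\ref{lem:heavy}, $E$ is a $\delta$-regular level of $H_I$ for every $I$.
\end{lem}

\begin{proof}
By \eqref{eq:chitail}, $g_E\ge e^{-2r}\ge g$. There are at most $CN^3$ levels with at most two fermions. So \eqref{eq:Kbound} and \eqref{eq:dint} give $\int|k_\xi|^{1/8}dP_Y\le e^{r}$ for large $N$. We will show that
\begin{equation}\label{eq:Klow}
|K(\omega,\omega')|\ge e^{-4\sigma(r+2)}\qquad\text{for }(\omega,\omega')=(\xi+2iY,iY),\ |\xi|\le9 .
\end{equation}
Lemma~\ref{lem:jensen} then shows that $E$ is $C\varepsilon$-regular, which suffices.

We use Lemma~\ref{lem:rotate}. For $-r\le x\le r$, the ratio $u_{x+1}/u_x$ is $\kappa\mu_x$ times a diagonal entry of the resolvent at $\omega$ of the part of $h_I$ to the right of $x$. Since $\|h_I\|\le3$ and $Y\le|\omega|\le3Y$, such an entry has modulus between $1/(6Y)$ and $1/5$. The same applies to $u_{-r}$ and, by reflection, to $v$. Thus
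\begin{equation}\label{eq:ratios}
e^{-\sigma}\le|u_{x+1}/u_x|,\ |v_x/v_{x+1}|\le\tfrac15,\qquad|u_0|,|v_0|\ge e^{-\sigma(r+2)} .
\end{equation}
In particular, multiplication by $u_X/u_0$ or $v_X/v_0$ is a contraction from $\|\cdot\|_{(j+1)}$ to $\|\cdot\|_{(j)}$.

Consider \eqref{eq:rotated} in the sector with $a+a'$ fermions. The subspace in which $b,b'$ have the occupations $a,a'$ is a copy of $\ell^2(\Lambda_r)$. Take the Schur complement onto it. Then $z=E_{aa'}-a\omega-a'\omega'$ is an eigenvalue of
\[
\tilde h+a\beta^2F(z)+a'\beta'^2F'(z)+\beta^2\beta'^2Z_{aa'}(z)+\cdots ,
\]
where the omitted terms are divisible by $\beta^4$ or $\beta'^4$. Here
\[
F(z)=u_X\Big(\Delta-\Delta^2\langle0|\,c_X(H_I-z-\omega)^{-1}c_X^*\,|0\rangle\Big)u_X ,
\]
with $|0\rangle$ the fermion vacuum, and $F'$ is given by the same formula with $v$ and $\omega'$. Both are symmetric matrices. The operator $Z_{aa'}$ is a fixed finite sum of products. Each product contains two factors $u_X$, two factors $v_X$, bounded operators commuting with $X$, and at most three resolvents of $H_I$.

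For $|z-E|\le1$, all these resolvents are taken at distance at least $Y-1$ from the real axis. Without the hopping term of $\tilde h$ they commute with $X$. That term has norm $O(\tau)$ with respect to $\|\cdot\|_{(j)}$ for $0\le j\le4$. So the resolvents are bounded in these norms, and they change by $O(\tau)$ if the hopping is dropped.

Second order perturbation theory for $z$ gives
\begin{multline*}
K=-2(F\chi,SF'\chi)+(\chi,\partial_zF\chi)(\chi,F'\chi)+(\chi,F\chi)(\chi,\partial_zF'\chi)\\
+\sum_{a,a'}(-1)^{a+a'}(\chi,Z_{aa'}\chi),
\end{multline*}
with everything evaluated at $z=E$. By \eqref{eq:chi}, all terms except the first are at most $C|u_0v_0|^2$.

Without the hopping term, $F(E)/u_0^2$ is multiplication by $\phi_x=t_xu_x^2/u_0^2$, where $|t_x-\Delta|\le\Delta^2/Y\le|\Delta|/4$. By \eqref{eq:ratios}, $|\phi_1-\phi_0|\ge|\Delta|/2$. Let $f$ be the projection of $F\chi/u_0^2$ onto $\chi^\perp$. By \eqref{eq:chi}, $\|f\|_{(2)}\le C$ and
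\[
f(1)=\chi^0(1)\chi^0(0)^2(\phi_1-\phi_0)+O(\tau).
\]
So $|f(1)|\ge c$. The same holds for the projection of $F'\chi/v_0^2$. By \eqref{eq:S},
\[
|K|\ge|u_0v_0|^2(c/\tau-C).
\]
For small $\tau$ this and \eqref{eq:ratios} prove \eqref{eq:Klow}.
\end{proof}

\subsection{Confinement of the heavy particle}

It will be enough to localize the heavy particle in the presence of at most seven fermions. Localization for a fixed number of particles is known, see e.g.\ \cite{AW09}. We need a decay rate for the heavy particle which is much larger than that of the fermions, so we give a direct fractional moment argument. Let $P_x$ be the projection onto $X=x$.

\begin{lem}\label{lem:confine}
Given $\varepsilon$, let $\tau$ be small and $N$ large. There is an event $\Omega'$ for the first leg, of probability at least $\frac12$, on which the following holds with $w$-probability at least $1-\eta$. In each sector with at most $7$ fermions,
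\[
\|P_x(H_{I_*}-z)^{-1}P_y\|\le\eta^{10}
\]
whenever $|x-y|\ge r/8$, $|z|\le30$, and $z$ has distance at least $g/2$ from the spectrum of $H_{I_*}$ in that sector.
\end{lem}

\begin{proof}
Let $M\ge2$ be a large number, on which the constants do not depend, and let $\tau\le e^{-8M}$. For an interval $B\subset\Lambda_r$ put $\epsilon_B=e^{-4M(|B|+1)}$. Fix an eigenbasis of $h_{I_*}$. Let $\hh_B$ be the span of those of its vectors $\phi$ with $\max_B|\phi|>\epsilon_B$, and put $D_B=|B|+1+\dim\hh_B$. If $B\subset A$, then $\hh_B\subset\hh_A$. We call $B$ \emph{dyadic} if $B=\{x:j2^k<x<(j+1)2^k\}$ with $k\ge2$.

\emph{Step 1: Counting modes.} Apply the proof of Lemma~\ref{lem:iid} with all of $\Lambda_{r+N}$ as one lead. It shows that the eigenvalues of $h$ on $\Lambda_{r+N}$ are $g$-separated with probability $1-o(1)$. Assume this. An eigenvector of $h_{I_*}$ solves the eigenvalue equation of $h$ up to an error $\sqrt{2N}\eta$. So it lies within $\eta^{0.9}$ of an eigenvector of $h$, and different ones have different partners. If $\epsilon_B\ge2\eta^{0.9}$, summing the normalization conditions of the partners gives
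\[
\dim\hh_B\le\sum_{x\in B}\sum_y\min\{1,\,2Q_{\Lambda_{r+N}}(x,y)/\epsilon_B\}.
\]
By \eqref{eq:EL}, the right side has expectation at most $CM|B|^2$. If $\epsilon_B<2\eta^{0.9}$, then $\dim\hh_B\le4N\le CM|B|$. There are at most $Cr2^{-k}$ dyadic intervals of size $2^k-1$ in $\Lambda_r$. By Jensen's and Markov's inequalities there is an event $\Omega'$, of probability at least $\frac12$, on which
\begin{equation}\label{eq:count}
\sum_{B\subset\Lambda_r\ \rm dyadic}\log D_B\le Cr\log M .
\end{equation}
From now on the first leg is fixed in $\Omega'$, and $\E$ is the average over $w$.

\emph{Step 2: A recursion.} For $B\subset A$, let $H_B^A$ be the compression of $H_{I_*}$ to the states with $X\in B$ and at most $7$ fermions, all of them in $\hh_A$. Let $G_B^A$ be its resolvent at a non-real $z$. We write $G_B^A(\partial B)$ for the block between the two endpoints of $B$. The dimension is at most $D_A^8$, so Lemma~\ref{lem:apriori} gives $\E\|G_B^A\|^{1/2}\le D_A^C$. Define
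\[
t_B=e^{-M(|B|+1)}+\sup_{z\notin\R}\E\|G_B^B(\partial B)\|^{1/4}.
\]

In $H_B^A$, remove from the interaction the modes in $\hh_A\ominus\hh_B$. This changes the operator by at most $CD_A\epsilon_B$. The result is a direct sum of at most $D_A^7$ restrictions of $H_B^B$ to invariant subspaces, shifted by constants which do not depend on $w$. The resolvent identity and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:spect}
\E\|G_B^A(\partial B)\|^{1/4}\le D_A^C\,t_B .
\end{equation}

Let $A=B_1\cup\{x\}\cup B_2$ be dyadic with midpoint $x$. Then
\[
G_A^A(\partial A)=\tau^2\,G_{B_1}^A(\partial B_1)\,G_A^A(x,x)\,G_{B_2}^A(\partial B_2).
\]
Only the middle factor depends on $w_x$, and we average it by Lemma~\ref{lem:apriori}. The outer factors are independent. For $|A|=3$ we get $t_A\le e^{-4M}+D_A^C\tau^{1/2}\le D_A^Ce^{-4M}$. For larger $A$, \eqref{eq:spect} gives $t_A\le D_A^Ct_{B_1}t_{B_2}$. By induction and \eqref{eq:count},
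\[
t_A\le\exp(-M|A|+Cr\log M)\qquad\text{for all dyadic }A\subset\Lambda_r .
\]

\emph{Step 3: Conclusion.} Let $y-x\ge r/8$. The other case follows by taking adjoints. There is a dyadic $B=[x',y']$ strictly between $x$ and $y$ with $|B|\ge r/40$. Let $G$ be the resolvent of $H_{I_*}$ with at most $7$ fermions. Let $G_B$ and $G_{\ge}$ be the resolvents with the heavy particle restricted to $B$ and to $X\ge x'$. Then
\[
G(x,y)=\tau^2\,G(x,x'-1)\,G_B(\partial B)\,G_\ge(y'+1,y).
\]
The proof of \eqref{eq:spect} applies to $G_B$, with $N$ in place of $D_A$. By H\"older's inequality and Lemma~\ref{lem:apriori},
\[
\E\|G(x,y)\|^{1/8}\le N^Ct_B^{1/2}\le\eta^4,
\]
provided $M=M(\kappa,\varepsilon)$ is large. So with probability at least $1-\eta$, the integral of $\|G(x,y)\|^{1/8}$ over the disc $|z|\le31$ is at most $\eta^2$ for all such $x,y$. In each sector this function of $z$ is subharmonic off the spectrum. The mean value inequality on a disc of radius $g/4$ gives $\|G(x,y)\|\le(C\eta^2/g^2)^8\le\eta^{10}$.
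\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Let $N=\lfloor\log T/(0.3\gamma)\rfloor$, so that $\eta^{-6}\le T\le C\eta^{-6}$, and let $L>r+N$. Let $\psi=e_\alpha$ have the heavy particle at $0$ and a fermion on every second site of $Z$ in each lead. All other spins point down. We regard states of the junction as states of the ladder by adding down-spins.

We assume the conclusions of Propositions~\ref{prop:deph} and~\ref{prop:spread} and of Lemmas~\ref{lem:heavy} and~\ref{lem:confine}. We also assume that
\begin{equation}\label{eq:edge}
Q_{\Lambda_{r+N}}(x,y)\le\kappa^{0.9N}=\eta^{18}
\end{equation}
whenever $y$ is an endpoint of $\Lambda_{r+N}$ and $x$ lies in the center or in one of the sets $Z$. The event of Lemma~\ref{lem:heavy} is independent of $\Omega'$. The remaining conditions, including \eqref{eq:edge} by \eqref{eq:EL}, remove an event of probability $o(1)$. So for large $N$ all our assumptions hold with probability at least $c\tau$.

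For a pattern $a$ of the weak modes, let $e_a$ be the occupation basis vector in which the center and the strong modes are empty. By Lemma~\ref{lem:expand}, the junction Hamiltonian $H$ has normalized eigenvectors $\Psi_a$, with eigenvalues $E(a)$, such that $\|\Psi_a-e_a\otimes\chi\|\le\eta^{0.9}$. There are at most $4^N$ of them. Put
\[
\psi'=\sum_a\langle\Psi_a,\psi\rangle\Psi_a .
\]

\emph{Step 1: The state $\psi'$ dephases.} By \eqref{eq:window}, the probability that a strong mode is occupied in $\psi$ is $o(1)$. So $\|\psi'\|^2=\chi(0)^2+o(1)\ge\frac13$. Let $f^\pm$ be the coefficients, with all strong modes empty, of the vectors $\varphi$ of Proposition~\ref{prop:spread}. Put
\[
\Phi_t=\chi(0)\sum_af^-(a^-)f^+(a^+)e^{-itE(a)}\,e_a\otimes\chi .
\]
Then $\|\Phi_t\|\le1$, and $\|e^{-itH}\psi'-\Phi_t\|=o(1)$ uniformly in $t$. Tensoring with the unit vector $\chi$ cannot increase the largest Schmidt coefficient, so $\|\Phi_t\|_\infty\le\|M_t\|$. By Lemma~\ref{lem:ladreg} and Proposition~\ref{prop:deph}, $\|\Phi_t\|_\infty\le e^{-cN/4}$ for $t\in[0,T]$ outside a set of measure $Te^{-cN/2}$.

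\emph{Step 2: The heavy particle does not reach the boundary.} Up to a factor of modulus at most $2$, $\Psi_a$ equals
\[
\frac1{2\pi i}\oint\sum_{k\ge0}G^0(z)\big((H-H^0)G^0(z)\big)^k\,e_a\otimes\chi\,dz,\qquad G^0(z)=(z-H^0)^{-1}.
\]
The contour is the circle of radius $g/2$ around $E+a\cdot\omega$. The terms with $k\ge8$ contribute at most $C(4N\eta/g)^8$.

In a term with $k\le7$, the rightmost resolvent acts as a scalar. The others act on states whose weak pattern $\tilde a$ differs from $a$ in at most $7$ places, and which have at most $7$ fermions in the center and the strong modes. There they are resolvents of $H_{I_*}$ at $z-\tilde a\cdot\omega$, to which Lemma~\ref{lem:confine} applies. The operator $H-H^0$ commutes with $X$. So in order to end at $x\in\{-r,r+1\}$, the heavy particle must either start at distance at least $r/8$ from the origin, or be moved by at least $r/8$ by one resolvent. With \eqref{eq:chitail} we get, for small $\tau$,
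\begin{equation}\label{eq:leak1}
\|P_x\Psi_a\|\le C(4N\eta/g)^8+C(N/g)^8(\eta^{10}+\tau^{r/20})\le\eta^{7.5}.
\end{equation}

\emph{Step 3: The fermions do not reach the boundary.} Let $y$ be an endpoint of $\Lambda_{r+N}$. By \eqref{eq:edge}, the free evolution of $c_y$ has coefficients at most $\eta^{18}$ on the center and on the sites occupied in $\psi$. So its commutator with $\Delta n_X$ is $O(\eta^{18})$, and Duhamel's formula gives
\[
\|c_ye^{-itH}\psi\|\le C(N+|t|)\eta^{18}.
\]
In its sector, the projection onto $\Psi_a$ is a fixed smooth bump function of $(H-E(a))/g$. Writing this function as a Fourier integral, we find
\begin{equation}\label{eq:leak2}
|\langle\Psi_a,\psi\rangle|\,\|c_y\Psi_a\|\le C(N+1/g)\eta^{18}\le\eta^{17}.
\end{equation}

\emph{Step 4: Conclusion.} On states of the junction, $H_L^{\rm lad}-H$ consists of the four hopping terms which move a particle across one of the boundaries. By \eqref{eq:leak1} and \eqref{eq:leak2},
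\[
\|(H_L^{\rm lad}-H)e^{-itH}\psi'\|\le C4^N\eta^{7.5}\le\eta^7 .
\]
Hence $\|e^{-itH_L^{\rm lad}}\psi'-e^{-itH}\psi'\|\le C\eta$ on $[0,T]$, and
\[
|\langle\Phi_t,e^{-itH_L^{\rm lad}}\psi\rangle|\ge\langle\psi',\psi\rangle-o(1)\ge\tfrac14 .
\]
Step 1 and Lemma~\ref{lem:overlap} now give \eqref{eq:lower2}, and \eqref{eq:noarea} follows.

By Fatou's lemma, \eqref{eq:limsup} holds with positive probability. Moving the cut by one rung changes the entropy by at most $\log4$. So the left side of \eqref{eq:limsup} is invariant under shifts of the disorder, and by ergodicity it is almost surely constant. \qed

\section{On some general tools concerning Entropy and Resolvents}\label{sec:basics}

\subsection{Entropy from an overlap}

\begin{lem}\label{lem:overlap}
Let $\psi$ be a unit vector. Suppose that $\|\Phi\|\le1$, $\|\Phi\|_\infty\le\epsilon$ and $|\langle\Phi,\psi\rangle|\ge p\ge\sqrt\epsilon$. Then $\Ent(\psi)\ge(p-\sqrt\epsilon)^2\log(1/\epsilon)$.
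\end{lem}

\begin{proof}
Let $p_k$ be the squared Schmidt coefficients of $\psi$. Split $\psi=\psi_1+\psi_2$ according to whether $p_k>\epsilon$ or not. Then $|\langle\Phi,\psi_1\rangle|\le\epsilon\sum_{p_k>\epsilon}\sqrt{p_k}\le\sqrt\epsilon$. So $\|\psi_2\|\ge p-\sqrt\epsilon$, and $\Ent(\psi)\ge\|\psi_2\|^2\log(1/\epsilon)$.
\end{proof}

\subsection{Perturbation of simple eigenvalues}\label{sec:pert}

We have used the following facts from \cite[Chapter II]{Kato}. Let $A$ be a Hermitian matrix with a simple eigenvalue at distance at least $g$ from the others, and let $\|B\|\le g/4$. Then $A+B$ has exactly one eigenvalue within $g/2$ of it. This eigenvalue is analytic in $B$ and moves by at most $\|B\|$. If $B$ is Hermitian, the normalized eigenvector changes by at most $C_0\|B\|/g$, and the reduced resolvent by at most $C_0\|B\|/g^2$.

Suppose that all eigenvalues of $A$ are $g$-separated and that the dimension is $n$. Then the unitary relating the two eigenbases is within $C_0\sqrt n\|B\|/g$ of the identity. Also, a unit vector $f$ with $\|(A-E)f\|\le\epsilon\le g/4$ lies within $C_0\epsilon/g$ of an eigenvector whose eigenvalue is within $\epsilon$ of $E$.

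Finally, consider a simple eigenvalue of any matrix $A$, with eigenprojection $P$ and reduced resolvent $S$. The coefficient of $z^n$ in the corresponding eigenvalue of $A+zB$ is
\begin{equation}\label{eq:kato}
\frac{(-1)^n}{n}\sum_{k_1+\dots+k_n=n-1}\tr\big(BS^{(k_1)}\cdots BS^{(k_n)}\big),
\end{equation}
where $S^{(0)}=-P$ and $S^{(k)}=S^k$ for $k\ge1$.

\subsection{An a priori bound on resolvents}

The following is a finite dimensional case of the weak $L^1$ bound in \cite{AENSS}.

\begin{lem}\label{lem:apriori}
Let $A$ be a Hermitian operator on $\ell^2(B)\otimes\C^n$ which does not depend on $w$. Let $G=(A+w_X-z)^{-1}$ with $z\notin\R$. The average of $\|G(x,y)\|^{1/2}$ over $w_x$ and $w_y$ alone is at most $C_0n^2$.
\end{lem}

\begin{proof}
Put $s=(w_x+w_y)/2$, and fix $w_x-w_y$ and all other variables. By the Schur complement formula, the compression of $G$ to the sites $x,y$ is $(s+A')^{-1}$. Here $A'$ does not depend on $s$, and its imaginary part has a definite sign. So $s\mapsto\langle f,(s+A')^{-1}f\rangle$ is, up to a sign, a boundary value of the Borel transform of a measure of mass $\|f\|^2$. By the weak $L^1$ inequality for such functions, the square root of its modulus has integral at most $C_0\|f\|$ over $[-1,1]$. Polarize, and sum over the $n^2$ entries of $G(x,y)$.
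\end{proof}

\end{document}
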